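\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lx}{{\mathcal L}_x}
\newcommand{\p}{{\mathbb P}}
\newcommand{\hT}{\widehat T}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\begin{abstract}
By a theorem of Ionescu and Russo, a projective manifold of dimension $n$ and
codimension $c$ which is cut out by quadrics is a complete intersection when
$n\geq 2c+1$. We deduce this from dimension counts and the splitting of vector
bundles on a line, in any characteristic other than $2$. Over the complex
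numbers we also recover the other parts of their theorem, and their list of
exceptions for $n=2c$.
\end{abstract}

\title[The Hartshorne Conjecture for quadratic manifolds]{An elementary proof
of the Hartshorne Conjecture for quadratic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper gives a new proof of the main theorem of Ionescu and Russo
\cite{IR}. Like theirs, it studies the lines through a point of an embedded
manifold. The simplification comes from keeping only those lines which lie in
the vertex of one well chosen quadric.

Let $X\subset\p^{n+c}$ be an irreducible non-degenerate manifold of dimension
$n$. Hartshorne \cite{Ha} conjectured that $X$ is a complete intersection
whenever $n\geq 2c+1$. Call $X$ {\it quadratic} if quadrics cut it out as a
scheme. For complex quadratic manifolds, Landsberg \cite{La} reached the
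conclusion when $n\geq 3c-2$. Ionescu and Russo reached it in the whole
conjectured range, and they classified the exceptions with $n=2c$. Watanabe
\cite{Wa} has since applied their method to $n=2c-1$. For recent progress under
a different hypothesis, $\deg X<n$, see Fedorov \cite{Fe}.

The proof in \cite{IR}, the only earlier one we know of, passes through the
variety $\Lx\subset\p^{n-1}$ of lines through a general point. This variety is
smooth by deformation theory, and it is non-degenerate by theorems of
Barth--Larsen \cite{Lar} and Hwang \cite{Hw}. Faltings' criterion \cite{Fa}
makes it a complete intersection. Its codimension is found from the second
fundamental form and the Fulton--Hansen theorem \cite{FH}. Finally a criterion
of Bertram--Ein--Lazarsfeld \cite{BEL}, which rests on vanishing theorems,
carries the conclusion back to $X$.

Our proof, completed in Theorem~\ref{HC}, uses none of these results. It needs
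the theorems on the dimension of intersections and of fibres, and the splitting
of vector bundles on $\p^1$. Among the quadrics containing $X$, let $K_x$ be the
space of those singular at $x\in X$. The goal is $K_x=0$. For a line
$\ell\subset X$, let $K_\ell$ be the sum of the spaces $K_z$, $z\in\ell$. Take a
quadric of maximal rank in $\bigcup_xK_x$ and a point $x\in X$ of its vertex.
The lines of $X$ through $x$ which lie in the vertex form a family of small
codimension in a projective space (Proposition~\ref{vertex}). This forces
$K_\ell$ to be constant on a large family of lines, and the theorem follows.

Several ideas are borrowed. Complete intersections are studied through the
equations singular at a point of $X$ in \cite{La}. Showing that a map from the
lines through a point to a Grassmannian is constant is the standard method in
the theory of uniform bundles, see \cite{Sa, MOS}. Lemma~\ref{tango} is a
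variant of a theorem of Tango \cite{Ta}, and its proof by two disjoint Schubert
conditions is a known device, cf.\ \cite{NO}. The step which we have not found
elsewhere is the use of Proposition~\ref{vertex} to make this lemma applicable.

The main theorem of \cite{IR} has four more parts, which we prove in
Theorem~\ref{full}. The case $n=2c$ is treated in Theorem~\ref{extremal},
without Netsvetaev's criterion \cite{Ne}. Deeper published results are needed
only for the corollary on Fano manifolds of high index and for this
classification. They are stated where they are used. No result of \cite{IR} is
assumed.

\section{Preliminaries}

\begin{enumerate}
\item[$(*)$] {\it Setting and notation}
\end{enumerate}

The ground field is algebraically closed, of characteristic different from $2$.
We write $\p(V)$ for the space of one-dimensional subspaces of $V$, and use the
same letter for a point and for a vector representing it. Throughout,
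$X\subset\p^N=\p(V)$ is a smooth irreducible non-degenerate quadratic variety of
dimension $n\geq1$ and codimension $c\geq1$. Put
\[W=H^0(\p^N,\I_X(2)),\qquad m=\dim W,\]
and view the elements of $W$ as symmetric bilinear forms on $V$. The
{\it vertex} of a form is its projectivized kernel.

For $x\in X$ let $T_x=\p(\hT_x)$ be the embedded tangent space, and let $K_x$ be
as in the Introduction. Since $W$ defines $X$ as a scheme,
\[\hT_x=\{v\in V\mid P(x,v)=0\text{ for all }P\in W\},\qquad
K_x=\{P\in W\mid P(x,\cdot)=0\}.\]
Both subspaces have codimension $c$. Thus the map
\[W\otimes\O_X\longrightarrow V^*\otimes\O_X(1),\qquad P\longmapsto P(x,\cdot),\]
has constant rank $c$. Its image $E$ is the twisted conormal bundle
$N^*_{X/\p^N}(2)$. Its kernel $\K$ is a vector bundle with fibres $K_x$.

For distinct points $x,z\in X$, the description of $\hT_x$ gives
\begin{equation}\label{sym}
z\in T_x\iff x\in T_z\iff\text{the line $\langle x,z\rangle$ lies in $X$.}
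\end{equation}

Let $\Lx$ be the scheme of lines of $X$ through $x$, where $x\in X$ is any
point. As $P(x+tv,x+tv)=2tP(x,v)+t^2P(v,v)$, it is the subscheme of
$\p^{n-1}=\p(\hT_x/\langle x\rangle)$ defined by the quadrics
\[q_P(v)=P(v,v),\qquad P\in W.\]
If $P\in K_x$, the equation $P$ has no linear term at $x$. Its quadratic term
then vanishes on the tangent cone of $X$ at $x$, which is the tangent space, so
$q_P=0$. We recover an observation from \cite{IR}:
\begin{equation}\label{cquadrics}
\Lx\subset\p^{n-1}\text{ is cut out, as a scheme, by $c$ quadrics,}
\end{equation}
namely by the $q_P$ with $P$ running through a basis of $W/K_x$.

\begin{enumerate}
\item[$(**)$] {\it Morphisms to Grassmannians}
\end{enumerate}

We denote by $\Gr(k,S)$ the Grassmannian of $k$-dimensional subspaces of a
vector space $S$.

\begin{Lemma}\label{tango}
Let $Y\subset\p^M$ be an irreducible closed subvariety of codimension at most
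$e$, and let $\dim S=s$. If $M\geq s+2e$, then every morphism $Y\to\Gr(k,S)$,
$y\mapsto A_y$, is constant.
\end{Lemma}

\begin{proof}
Suppose $A_{y_0}\neq A_{y_1}$. Choose $\alpha\in A_{y_0}\setminus A_{y_1}$ and a
linear form $\beta$ on $S$ with $\beta(A_{y_1})=0$ and $\beta(\alpha)\neq0$. The
closed sets
\[Y_0=\{y\mid\alpha\in A_y\},\qquad Y_1=\{y\mid\beta(A_y)=0\}\]
are nonempty and disjoint. Locally on $Y$ they are defined by $s-k$ and by $k$
equations, respectively. Hence $\dim Y_0+\dim Y_1\geq2(M-e)-s\geq M$, so they
meet in $\p^M$. This is a contradiction.
\end{proof}

\section{Lines and singular quadrics}

Let $X$ be as in ($*$). For a line $\ell\subset X$ we put
\[k(\ell)=\deg E|_\ell,\qquad K_\ell=\sum_{z\in\ell}K_z\subset W.\]

\begin{Proposition}\label{line}
Let $\ell\subset X$ be a line and let $x,z\in\ell$. Then:
\begin{enumerate}
\item $\dim(K_\ell/K_x)=k(\ell)$;
\item for $P\in K_\ell$, the linear form $P(x,\cdot)$ vanishes on $T_z$.
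\end{enumerate}
\end{Proposition}

\begin{proof}
The bundle $E|_\ell$ is a quotient of $W\otimes\O_\ell$ and a subbundle of
$V^*\otimes\O_\ell(1)$. So it splits as
$\O(1)^{\oplus k}\oplus\O^{\oplus(c-k)}$, where $k=k(\ell)$. The surjection
$W\otimes\O\to\O^{\oplus(c-k)}$ has constant coefficients. Its kernel is
therefore $U\otimes\O$ for a subspace $U\supset K_\ell$, and
\[(U\otimes\O)/\K|_\ell=\O(1)^{\oplus k}.\]
The trivial bundle $(U/K_\ell)\otimes\O$ is a quotient of $\O(1)^{\oplus k}$, so
it is zero. Thus $U=K_\ell$, which gives (1).

The inclusion $\O(1)^{\oplus k}\to V^*\otimes\O(1)$ has constant coefficients
too. This says that the subspace $\{P(z,\cdot)\mid P\in K_\ell\}$ of $V^*$ does
not depend on $z\in\ell$. Its elements vanish on $T_z$, which gives (2).
\end{proof}

Next we reduce the conjecture to the vanishing of one integer. For chains of two
lines, as used in the proof, compare \cite{MMT}.

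\begin{Proposition}\label{uniform}
Assume $n\geq2c$ and $n\geq c+2$. Then:
\begin{enumerate}
\item $k(\ell)$ has the same value $k$ for all lines $\ell\subset X$;
\item for every $x\in X$, the map $\ell\mapsto K_\ell/K_x$ is a morphism
$(\Lx)_{\rm red}\to\Gr(k,W/K_x)$;
\item if $k=0$, then $m=c$, so $X$ is a complete intersection.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $x,y\in X$ the set $X\cap T_x\cap T_y$ is nonempty, because $n\geq2c$. By
\eqref{sym}, any two points of $X$ are joined by a chain of at most two lines
of $X$.

Each $\Lx$ is connected. Indeed, if $n\geq2c+1$, its components have dimension
at least $n-1-c\geq\frac{n-1}2$ by \eqref{cquadrics}, so any two of them meet.
(The case $n=2c$ is needed only for Theorem~\ref{extremal}. There we use that
fewer than $r$ hypersurfaces of $\p^r$ have connected intersection
\cite[Section~3.3]{Laz}.) The degree of $E$ is constant in a connected family of
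lines. So lines which meet have the same $k(\ell)$, and (1) follows.

Near $\ell_0\in\Lx$ write $\ell=\langle x,z(\ell)\rangle$, with the vector
$z(\ell)$ regular in $\ell$. Choose finitely many points
$z_i(\ell)=a_ix+b_iz(\ell)$ such that the spaces $K_{z_i(\ell_0)}$ span
$K_{\ell_0}$. Since $\dim K_\ell$ is constant, the spaces $K_{z_i(\ell)}$ span
$K_\ell$ for all nearby $\ell$. This proves (2).

If $k=0$, Proposition~\ref{line}~(1) shows that $K_z$ is constant along every
line, hence on all of $X$. The vertex of any $P\in K_x$ then contains $X$. As
$X$ is non-degenerate, $P=0$. So $K_x=0$ and $m=c$.
\end{proof}

The following statement plays the part of Zak's Theorem on Tangencies.

\begin{Proposition}\label{tangency}
If $Y\subset\Lx$ is closed and $\dim Y\geq c-1$, then
$\bigcap_{\ell\in Y}K_\ell=K_x$.
\end{Proposition}

\begin{proof}
Let $P$ belong to the intersection and let $y\in X$. The lines of $Y$ sweep out
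a closed set of dimension at least $c$, which meets $T_y$ in some point $z$. By
\eqref{sym} we have $y\in T_z$, so $P(x,y)=0$ by Proposition~\ref{line}~(2).
Thus the linear form $P(x,\cdot)$ vanishes on $X$, and it is zero.
\end{proof}

We now find the family of lines to which Lemma~\ref{tango} will be applied.
Among all pairs $(x,Q)$ with $x\in X$ and $Q\in K_x$, {\it choose one for which
the rank of $Q$ is maximal}. (We allow $Q=0$.) Let $\Sigma\subset\p^N$ be the
vertex of $Q$, and put
\[W_0=\{P\in W\mid P\text{ vanishes on }\Sigma\},\qquad e=\dim(W/W_0).\]
Let $\Lambda\subset\p^{n-1}$ be the linear space of lines through $x$ in
$T_x\cap\Sigma$.

\begin{Proposition}\label{vertex}
With these choices:
\begin{enumerate}
\item $\Lx\cap\Lambda$ is cut out in $\Lambda$ by $e$ quadrics;
\item $K_x\subset W_0$, and $K_\ell\subset W_0$ for all
$\ell\in\Lx\cap\Lambda$;
\item $\dim\Lambda\geq n-1-c+e$.
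\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) holds because $q_P$ vanishes on $\Lambda$ for $P\in W_0$.

The total space of $\K$ is an irreducible closed subvariety of $X\times W$, of
dimension $n+m-c$. Let $D=\bigcup_{z\in X}K_z$ be its image in $W$, a closed
subvariety. The fibre over $Q$ is the set $Z=X\cap\Sigma$.

We claim that the Zariski tangent space of $D$ at $Q$ lies in $W_0$. Take a
basis of $V$ in which
$Q=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. By the choice
of $Q$, all minors of size $r+1$ vanish on $D$. For $i,j>r$, the minor of $Q+tP$
with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ equals $tP_{ij}$ modulo $t^2$.
So a tangent vector $P$ has $P_{ij}=0$ for all $i,j>r$, as claimed.

For $z\in Z$, the linear space $K_z$ lies in $D$ and passes through $Q$. By the
claim $K_z\subset W_0$. This proves (2), since $x$ and the lines of
$\Lx\cap\Lambda$ lie in $Z$.

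The claim also gives $\dim D\leq m-e$. Hence every component of the fibre $Z$
has dimension at least $(n+m-c)-(m-e)=n-c+e$. The embedded tangent space of $Z$
at $x$ lies in $T_x\cap\Sigma$, and (3) follows.
\end{proof}

\section{The Hartshorne Conjecture; complements and extremal cases}

\begin{Theorem}\label{HC}
Let $X$ be as in {\rm($*$)}. If $n\geq2c+1$, then $X$ is a complete intersection
of $c$ quadrics.
\end{Theorem}

\begin{proof}
Keep the notation of Proposition~\ref{vertex}. By parts (1) and (3),
$\Lx\cap\Lambda$ is nonempty. Let $Y$ be one of its irreducible components. It
has codimension at most $e$ in $\Lambda$, and $\dim Y\geq n-1-c\geq c$. By part
(2) and Proposition~\ref{uniform} we have a morphism
\begin{equation}\label{map}
Y\longrightarrow\Gr(k,W_0/K_x),\qquad\ell\longmapsto K_\ell/K_x,
\end{equation}
where $s=\dim(W_0/K_x)=c-e$. Since
\[\dim\Lambda\geq n-1-c+e\geq c+e=s+2e,\]
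this morphism is constant by Lemma~\ref{tango}. Proposition~\ref{tangency} now
gives $K_\ell=K_x$ for $\ell\in Y$. So $k=0$, and
Proposition~\ref{uniform}~(3) applies.
\end{proof}

{\it From now on the ground field is $\mathbb C$ and $x\in X$ is a general
point.} We write $H$ for the hyperplane class and $\omega_X$ for the canonical
bundle. By adjunction,
\begin{equation}\label{adj}
\omega_X^{-1}=\det E\otimes\O_X(n+1-c).
\end{equation}
Every line $\ell\subset X$ through a general point has globally generated normal
bundle, so $\Lx$ is smooth at $\ell$, of dimension $\deg N_{\ell/X}$; see
\cite[II.1, II.3]{Ko}. By \eqref{adj} this means
\begin{equation}\label{dim}
\dim_\ell\Lx=n-1-c+k(\ell).
\end{equation}
For $\ell=\langle x,z\rangle\subset X$ we deduce
\begin{equation}\label{jac}
K_\ell=\{P\in W\mid P(z,\hT_x)=0\}.
\end{equation}
Indeed, the right side consists of the $P$ for which $q_P$ is singular at
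$\ell$. It has codimension $c-k(\ell)$ in $W$, by \eqref{dim} and the Jacobian
criterion. By Proposition~\ref{line} it contains $K_\ell$, which has the same
codimension.

The scheme $C_x=X\cap T_x$ is the cone over $\Lx$ with vertex $x$, so it is
smooth away from $x$. From \eqref{jac} and Proposition~\ref{line}~(2) we get:
\begin{equation}\label{contact}
\text{if $q_P=0$, then $P(x,\cdot)$ vanishes on $T_z$ for all $z\in C_x$.}
\end{equation}

Here is the complete statement of \cite[Theorem~3.8]{IR}.

\begin{Theorem}\label{full}
Let $X$ be a complex manifold as in {\rm($*$)}.
\begin{enumerate}
\item For $n\geq c$, the manifold $X$ is Fano.
\item For $n\geq c+1$, lines cover $X$, and the scheme $\Lx\subset\p^{n-1}$ is
cut out by $c$ linearly independent quadrics.
\item For $n\geq c+2$, these conditions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $X$ is a complete intersection in $\p^N$;
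\item[{\rm(ii)}] $\Lx$ is a complete intersection in $\p^{n-1}$;
\item[{\rm(iii)}] $\dim\Lx=n-1-c$.
\end{enumerate}
\item For $n\geq2c+1$, the manifold $X$ is a complete intersection.
\item The same holds if $\Pic(X)=\mathbb ZH$ and $\omega_X^{-1}=\O_X(i)$ with
$i\geq\frac{2n+5}3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) follows from \eqref{adj}, as $E$ is globally generated. Part (4) is
Theorem~\ref{HC}.

\smallskip
(2) By \eqref{cquadrics} there is a line through every point, and only the
independence remains to be shown. Suppose that $q_P=0$ while
$h=P(x,\cdot)\neq0$. Pick $y\in X$ with $h(y)\neq0$, and let $F$ be an
irreducible component of $X\cap\langle T_x,y\rangle$ through $y$, with its
reduced structure. Then $\dim F\geq n-c+1\geq2$. Inside $\langle T_x,y\rangle$
the equation $h=0$ defines $T_x$. So $F$ contains a point $z\neq x$ of $C_x$.

Work in an affine chart around $z$, and let $I\subset\O_{X,z}$ be the ideal of
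$C_x$. By \eqref{contact}, the function $h|_X$ and its differential vanish along
$C_x$. Since $C_x$ is smooth at $z$, we get $h\in I^2$. On the other hand, $I$
is generated by the linear forms vanishing on $T_x$, so $I\O_{F,z}=(h)$. Hence
$h\in(h^2)$ in the local domain $\O_{F,z}$. This is impossible, as $h$ is
neither zero nor a unit there.

\smallskip
(3) If (i) holds, then $E=\bigoplus\O_X(2-d_j)$ with all $d_j\geq2$. As
$k(\ell)\geq0$, we find $k(\ell)=0$, and \eqref{dim} gives (iii).

Assume (iii). Then (ii) holds by \eqref{cquadrics}. Moreover $C_x$ is a complete
intersection of $c$ quadrics in $T_x$, and it is also a linear section of $X$ of
the expected dimension. So $\deg X=\deg C_x=2^c$. Let $P_1,\dots,P_c\in W$
represent a basis of $W/K_x$, and let $X'$ be the scheme they define. It is
smooth of dimension $n$ at $x$, so $X$ is one of its components. By B\'ezout's
inequality \cite[Example~12.3.1]{Fu}, the degrees of the irreducible components
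of $X'$ add up to at most $2^c$. So there is no other component. Then $X'$ is a
generically reduced complete intersection, hence reduced, and $X'=X$. This is
(i).

Assume (ii), and let $\Lx$ have dimension $a$ and codimension $b$. Then
$b\leq c$ and $a=n-1-b>c-b$; in particular $a\geq1$. The bundle
$N^*_{\Lx/\p^{n-1}}(2)$ is a sum of line bundles $\O(2-d_j)$, and it is a
quotient of $\O^{\oplus c}$ by \eqref{cquadrics}. So it equals
$\O(1)^{\oplus u}\oplus\O^{\oplus(b-u)}$, where $u$ is the number of linear
equations. The kernel of the quotient map has rank $c-b<a$ and total Chern class
$(1+H)^{-u}$. The term of degree $a$ must vanish, so $u=0$. Thus the ideal of
$\Lx$ is generated by $b$ quadrics. By (2) we have $b=c$, which is (iii).

\smallskip
(5) Following \cite{IR}, we apply (4) to $\Lx$. We use three known results.
\begin{itemize}
\item Every point of a Fano $n$-fold lies on a rational curve of anticanonical
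degree at most $n+1$ (Mori \cite{Mo}, see \cite[V.1]{Ko}).
\item If $\Pic(X)=\mathbb ZH$, lines cover $X$ and $2\dim\Lx\geq n-1$, then
$\Lx$ spans $\p^{n-1}$ (Hwang \cite[Theorem~2.5]{Hw}).
\item A linear space $L\neq\p^N$ containing $T_z$ for all $z$ in a subvariety
$C\subset X$ has $\dim L\geq n+\dim C$ (Zak \cite[I.1.8]{Za}).
\end{itemize}
As $2i>n+1$, Mori's curves are lines. So $\Lx$ is smooth of pure dimension
$a=i-2\geq\frac{2n-1}3$. Its codimension $b=n-1-a$ satisfies $a\geq2b+1$, and
$b\geq1$ because $X$ is not linear. Any two components of $\Lx$ would meet, so
it is irreducible. It is non-degenerate by Hwang's theorem. By (4) it is a
complete intersection of $b$ quadrics, so the $q_P$ span a space of
dimension~$b$.

The forms $P(x,\cdot)$ with $q_P=0$ therefore define a linear space $L$ of
dimension $n+b$. By \eqref{contact}, $L$ contains $T_z$ for all $z\in C_x$, and
$\dim C_x=a+1>b$. Zak's theorem gives $L=\p^N$. So $c=b$ and $n\geq3c+2$, and
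(4) applies to~$X$.
\end{proof}

The morphism \eqref{map} also leads to the classification in
\cite[Theorem~3.9]{IR}. We need a height bound due to Bruns \cite{Br}: if a
$p\times q$ matrix over a noetherian domain has rank $r\geq1$, and its minors of
size $r$ generate a proper ideal, then this ideal has height at most
$p+q-2r+1$.

\begin{Theorem}\label{extremal}
Let $X$ be a complex manifold as in {\rm($*$)}, with $n=2c$. Up to projective
equivalence, $X$ is a complete intersection, the Grassmannian of lines
$\mathbb G(1,4)\subset\p^9$, or the spinor variety $S^{10}\subset\p^{15}$.
\end{Theorem}

\begin{proof}
Suppose $X$ is not a complete intersection. Then $c\geq2$, and $k\geq1$ by
Proposition~\ref{uniform}. Take $(x,Q)$ general in the total space of $\K$, so
that $x$ is general in $X$ and $Q$ has maximal rank. We show that $c=2k+1$.

Choose $\ell_0\in\Lx$ and $P\in K_{\ell_0}\setminus K_x$. The condition
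$P\in K_\ell$ is given locally by $c-k$ equations on $\Lx$, which has pure
dimension $c-1+k$. So it holds on a closed set of dimension at least $2k-1$. By
Proposition~\ref{tangency} we have $2k-1\leq c-2$, that is, $c\geq2k+1$.

Now let $Y$ and $s=c-e$ be as in the proof of Theorem~\ref{HC}. This time
$\dim Y\geq c-1$. By Proposition~\ref{tangency} the morphism \eqref{map} is not
constant, so $k<s$. Write $\Sigma=\p(\widehat\Sigma)$ and consider the matrix of
linear forms
\[(W_0/K_x)\otimes\O_Y\longrightarrow
\bigl(\hT_x/(\hT_x\cap\widehat\Sigma)\bigr)^*\otimes\O_Y(1)\]
which, at $\ell=\langle x,z\rangle$, sends $P$ to $P(z,\cdot)$. The source has
rank $s$, and the target has rank $n-1-\dim\Lambda\leq s$. By \eqref{jac} the
matrix has rank $s-k$ at every point of $Y$. So, in the homogeneous coordinate
ring of $Y$, its minors of size $s-k$ generate an ideal of height $\dim Y+1$.
Bruns' bound gives $c\leq\dim Y+1\leq2k+1$.

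Thus $n=4k+2$ and $\dim\Lx=3k$. From here the argument is that of \cite{IR}. The
variety $\Lx$ is smooth, connected and quadratic, of codimension $k+1$. If
$k\geq3$, it is a complete intersection, by Theorem~\ref{HC} applied in its
linear span. This contradicts Theorem~\ref{full}~(3). So $k=1$ or $k=2$.

Since $n\geq c+2$, the Barth--Larsen theorem \cite{Lar} gives
$\Pic(X)=\mathbb ZH$. By \eqref{adj}, $X$ is Fano, of dimension $6$ and index
$5$ or of dimension $10$ and index $8$. Such manifolds, with $H$ very ample,
were classified by Fujita \cite{Fuj} and Mukai \cite{Mu}, respectively. In the
first case $|H|$ embeds $X$ as $\mathbb G(1,4)\subset\p^9$ or as a complete
intersection of codimension at most $2$. In the second it embeds $X$ as
$S^{10}\subset\p^{15}$ or as a complete intersection of codimension at most $3$.
Our $X$ is non-degenerate of codimension $3$, respectively $5$. This excludes
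the complete intersections and shows that the given embedding is the one
by~$|H|$.
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item In both exceptional cases the hypothesis of Lemma~\ref{tango} fails by
exactly one. For $\mathbb G(1,4)$ we have $X\cap\Sigma=\p^3$, $e=0$, $s=3$ and
$Y=\Lambda=\p^2$. For $S^{10}$, the set $X\cap\Sigma$ is a six-dimensional
quadric, $e=1$, $s=4$, and $Y$ is a quadric in $\Lambda=\p^5$.
\item Applied to a whole component of $\Lx\subset\p^{n-1}$, with $S=W/K_x$ and
the bound $c$ on the codimension, Lemma~\ref{tango} would require $n\geq3c+1$.
Passing to the vertex of $Q$ is what yields the sharp bound.
\end{enumerate}
\end{Remarks}

\end{document}
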